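\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\newcommand{\To}{\Rightarrow}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Alg}{\mathrm{ColaxAlg}}
\newcommand{\Bcat}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
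\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unrelativising relative monads via universal cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tarantino and Wrigley state that, under three hypotheses on the root, the left oplax Kan extension of a relative 2-monad on categories is a pseudomonad with the same colax algebras. We show that this is false in the stated generality, and in particular for prime categories. We then give a short, self-contained proof when the domain of the root is locally discrete. This is exactly the case in which their construction involves no choice of representatives, and it includes ultracategories.
\end{abstract}

\maketitle

\section*{Introduction}

An ultracategory, in the sense of Makkai \cite{makkai} or Lurie \cite{lurie}, is a category in which families of objects can be integrated against ultrafilters. It is natural to ask for a monad on $\CAT$ having such structures as its algebras. Following a suggestion of Shulman, Hamad \cite{hamad} showed that Lurie's ultracategories are the normal colax algebras for the \emph{ultracompletion} pseudomonad, studied independently by Garner and Rosolini \cite{rosolini}.

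Tarantino and Wrigley \cite{TW} placed the question within the theory of relative monads \cite{ACU,ASS}. They start from a 2-monad $T$ relative to a root $J\colon\Bcat\to\CAT$ such that:
\begin{enumerate}
\item[(H1)] $\Bcat$ has, and $J$ preserves, a terminal object;
\item[(H2)] $\Bcat$ has, and $J$ preserves, oplax colimits of shape $(Jb)^{\mathrm{op}}$ for every $b\in\Bcat$;
\item[(H3)] $J$ is an isomorphism on each hom-category.
\end{enumerate}
Their main theorem \cite[Theorems 4.13 and 5.4]{TW} asserts that the left oplax Kan extension $\tilde T$ of $T$ along $J$ is then a pseudomonad, and that $T$ and $\tilde T$ have isomorphic 2-categories of colax algebras. They apply it with $\Bcat=\Set$ to \emph{weak ultracategories}, and with $\Bcat=\Pos$ to \emph{prime categories}. The proof builds a skew-monoidal category, extracts the pseudomonad from it, constructs a 2-functor in each direction, verifies the axioms separately for each, and chases both composites.

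\subsection*{Our contribution}
Our aim is a simpler proof. We do not prove the theorem exactly as printed, because it is false. An arrow of $\tilde TC$ is an equivalence class of triples, the equivalence being generated by the 2-cells of $\Bcat$. The multiplication of \cite[\S4.2]{TW} is defined from representatives of these classes, and depends on them. Representatives are unique precisely when $\Bcat$ is locally discrete (Remark \ref{rem:reps}). In that case we prove the whole conclusion, for all four kinds of morphism and with no restriction on the categories $Tb$.

\begin{thmA}[\ref{thm:monad} and \ref{thm:algebras}]
Assume \textup{(H1)--(H3)} and that $\Bcat$ is locally discrete. For every $J$-relative 2-monad $T$, the 2-functor $\tilde T$ carries a pseudomonad structure for which
\[\Alg_\star(\tilde T)\cong\Alg^J_\star(T)\]
over $\CAT$, where $\star$ stands for colax, lax, pseudo or strict morphisms.
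\end{thmA}

The added hypothesis cannot be dropped, whichever unit and multiplication one tries.

\begin{thmB}[\ref{thm:constant} and \ref{thm:prime}]
The root $\Pos\hookrightarrow\CAT$ satisfies \textup{(H1)--(H3)}. If $T$ is constant at the terminal category, or is the relative prime upper filter 2-monad, then $\tilde T$ carries no pseudomonad structure.
\end{thmB}

Thus, of the two applications in \cite{TW}, the first is true and is proved here, while the second \cite[Corollary 6.6]{TW} is false.

The proof of Theorem A rests on one observation. Every family $H$ of objects of $\tilde TC$ receives a universal \emph{cone} from a family whose members share their indexing set and their diagram. Consequently any such cone $\rho$ extends to a transformation $\rho^\sharp$ into the multiplication. A colax $T$-algebra has a similar operation $\alpha\mapsto\alpha^\flat$ on 2-cells, and the two are linked by the formula
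\[\fm\circ\Phi\rho^\sharp=(\Phi\rho)^\flat ,\]
where $\Phi$ and $\fm$ are the action and coassociator of the corresponding $\tilde T$-algebra. This formula turns each axiom for $\tilde T$ into the matching axiom for $T$. Identity cones give one implication and universal cones give the other, so each axiom is computed only once. No skew-monoidal structure or calculus of lax ends is needed.

The formulas for the pseudomonad and for the correspondence of algebras are those of \cite{TW}, and for ultrafilters they have close analogues in \cite{hamad}; what is new is their verification, together with Theorem B. The operation $\flat$ applies to 2-cells the idea of an extension system \cite{manes,MW}, and it is the transposition of the adjunction in \cite[Example 1.7]{TW}. The passage through universal cones is a form of the calculus of mates \cite{KS}. The counterexamples use fences, as in the homotopy theory of finite posets \cite{stong}. Our proofs use only definitions from these sources.

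\subsection*{Overview}
\begin{enumerate}
\item Section \ref{sec:prelim} writes the axioms of a relative algebra in terms of $\flat$.
\item Section \ref{sec:kan} describes $\tilde T$.
\item Section \ref{sec:monad} introduces cones and constructs the pseudomonad.
\item Section \ref{sec:algebras} compares the algebras.
\item Section \ref{sec:applications} treats the two applications and proves Theorem B. It can be read directly after Section \ref{sec:kan}, apart from its opening corollary.
\end{enumerate}

\section{Relative monads and colax algebras}\label{sec:prelim}

Two-dimensional notions are strict unless prefixed by `pseudo'. As in \cite{TW}, $\CAT$ consists of large categories. Juxtaposition denotes composition of functors and whiskering, while $\circ$ denotes composition of arrows and vertical composition. We omit subscripts that can be inferred.

\subsection{Relative 2-monads}
A \emph{$J$-relative 2-monad} consists of categories $Tb$, functors $\eta\colon Jb\to Tb$ and functors $(-)^*\colon[Jc,Tb]\to[Tc,Tb]$ such that
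\[\eta^*=\id,\qquad k^*\eta=k,\qquad (k^*l)^*=k^*l^*,\]
where $k,l$ range over both functors and natural transformations. Setting $Tf=(\eta\,Jf)^*$ makes $T$ a 2-functor, with $Tf\,\eta=\eta\,Jf$, $(Tf\,k)^*=Tf\,k^*$ and $(k\,Jf)^*=k^*Tf$.

\subsection{Algebras and their morphisms}
The following is \cite[Definition 1.4]{TW}, with the data separated from the axioms.

\begin{definition}
A \emph{$T$-structure} on a category $A$ consists of functors $(-)^A\colon[Jb,A]\to[Tb,A]$ and transformations
\[\Gamma_h\colon h^A\eta\To h,\qquad \Delta_{h,k}\colon h^Ak^*\To(h^Ak)^A,\]
natural in $h\colon Jb\to A$ and $k\colon Jc\to Tb$. It is a \emph{colax algebra} if
\begin{gather}
(\Gamma_h)^A\circ\Delta_{h,\eta}=\id,\tag{T1}\\
\Gamma_{h^Ak}\circ\Delta_{h,k}\eta=\id,\tag{T2}\\
\Delta_{h^Ak,l}\circ\Delta_{h,k}l^*=(\Delta_{h,k}l)^A\circ\Delta_{h,k^*l}.\tag{T3}
\end{gather}
A \emph{colax morphism} is a functor $U\colon A\to A'$ with transformations $\upsilon_h\colon Uh^A\To(Uh)^{A'}$, natural in $h$, such that
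\begin{gather}
\Gamma'_{Uh}\circ\upsilon_h\eta=U\Gamma_h,\tag{M1}\\
\Delta'_{Uh,k}\circ\upsilon_hk^*=(\upsilon_hk)^{A'}\circ\upsilon_{h^Ak}\circ U\Delta_{h,k}.\tag{M2}
\end{gather}
For a \emph{lax morphism}, $\upsilon_h$ is reversed and (M1), (M2) read
\[U\Gamma_h\circ\upsilon_h\eta=\Gamma'_{Uh},\qquad U\Delta_{h,k}\circ\upsilon_hk^*=\upsilon_{h^Ak}\circ(\upsilon_hk)^{A'}\circ\Delta'_{Uh,k}.\]
A morphism is \emph{pseudo} if all $\upsilon_h$ are invertible, and \emph{strict} if they are identities. A \emph{transformation} of colax morphisms is a $\theta\colon U\To U'$ with $(\theta h)^{A'}\circ\upsilon_h=\upsilon'_h\circ\theta h^A$, and dually for lax ones. This gives four 2-categories $\Alg^J_\star(T)$.
\end{definition}

Given a $T$-structure and $\alpha\colon h^Ak\To g$, put
\[\alpha^\flat\coloneqq\alpha^A\circ\Delta_{h,k}\colon h^Ak^*\To g^A .\]
By functoriality of $(-)^A$ and naturality of $\Delta$ in $k$, for all $\gamma\colon g\To g'$ and $\sigma\colon k_0\To k$,
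\begin{equation}\label{eq:flat}
(\gamma\circ\alpha\circ h^A\sigma)^\flat=\gamma^A\circ\alpha^\flat\circ h^A\sigma^* .
\end{equation}
Axiom (T1) says that $\Gamma_h^\flat=\id$. The other axioms take the following forms.

\begin{lemma}\label{lem:flat}
Let $\alpha\colon h^Ak\To g$ and $\delta\colon g^Al\To g'$ be arbitrary. Axioms \textup{(T2)} and \textup{(T3)} are respectively equivalent to
\begin{gather}
\Gamma_g\circ\alpha^\flat\eta=\alpha,\tag{T2$'$}\\
\delta^\flat\circ\alpha^\flat l^*=(\delta\circ\alpha^\flat l)^\flat.\tag{T3$'$}
\end{gather}
In the colax case, \textup{(M2)} is equivalent to the implication
\begin{equation}
\alpha'\circ\upsilon_hk=\gamma\circ U\alpha\quad\Longrightarrow\quad(\alpha')^\flat\circ\upsilon_hk^*=\gamma^{A'}\circ\upsilon_g\circ U\alpha^\flat\tag{M2$'$}
\end{equation}
for all $\alpha'\colon(Uh)^{A'}k\To g''$ and $\gamma\colon Ug\To g''$. In the lax case the equivalent condition \textup{(M2$'$)} is $U\alpha^\flat\circ\upsilon_hk^*=\upsilon_g\circ(U\alpha\circ\upsilon_hk)^\flat$.
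\begin{proof}
The original axioms are the cases where $\alpha,\delta,\alpha'$ are identities and $\gamma=\upsilon_hk$. Conversely, postcompose (T2) with $\alpha$, (T3) with $(\delta\circ\alpha^Al)^A$, and (M2) with $(\alpha')^{A'}$, or with $U\alpha^A$ in the lax case. Then use naturality in $h$ of $\Gamma$, $\Delta$ and $\upsilon$ respectively.
\end{proof}
\end{lemma}

\section{The oplax Kan extension}\label{sec:kan}

By definition \cite[Definition 3.3]{TW}, the left oplax Kan extension $\tilde T$ is characterised by a natural isomorphism between $[\tilde TC,D]$ and the category of lax transformations $[J-,C]\To[T-,D]$ and modifications. We recall its explicit form \cite[Definition 3.7]{TW}.

\begin{definition}\label{def:S}
The objects of $SC$ are the triples $(b,h,\nu)$ with $h\colon Jb\to C$ and $\nu\in Tb$. An arrow $(b,h,\nu)\to(b',h',\nu')$ is represented by a triple $(f,\alpha,\phi)$ with
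\[f\colon b'\to b,\qquad\alpha\colon h\,Jf\To h',\qquad\phi\colon\nu\to Tf(\nu'),\]
subject to the identifications $(f,\alpha\circ h\,J\sigma,\phi)\sim(g,\alpha,(T\sigma)_{\nu'}\circ\phi)$ for 2-cells $\sigma\colon f\To g$ of $\Bcat$. Composition is given by
\[(f',\alpha',\phi')\circ(f,\alpha,\phi)=(ff',\ \alpha'\circ\alpha\,Jf',\ Tf(\phi')\circ\phi).\]
Postcomposition on the middle entry makes $S$ a 2-functor $\CAT\to\CAT$.
\end{definition}

We write $\iota_h\colon Tb\to SC$ for the functor $\nu\mapsto(b,h,\nu)$. An arrow $\hat f\coloneqq(f,\id,\id)$ is called a \emph{reindexing} along $f$. Reindexings compose, and those along isomorphisms are invertible. Every arrow factors as
\begin{equation}\label{eq:factor}
(f,\alpha,\phi)=(\id,\alpha,\id)\circ\hat f\circ(\id,\id,\phi).
\end{equation}

\begin{proposition}
The 2-functor $S$ is the left oplax Kan extension $\tilde T$.
\begin{proof}
By \eqref{eq:factor}, a functor from the category of triples to $D$ amounts to functors $F_b\colon[Jb,C]\times Tb\to D$ and arrows $F_b(h,Tf(\nu))\to F_{b'}(h\,Jf,\nu)$, the images of the $\hat f$, which are natural in $(h,\nu)$ and functorial in $f$. It respects the identifications exactly when these arrows are also natural in $f$. This is the definition of a lax transformation. By \eqref{eq:factor} again, natural transformations correspond to modifications.
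\end{proof}
\end{proposition}

\begin{remark}\label{rem:reps}
Under (H3), all arrows of all the categories $SC$ have unique representatives if and only if $\Bcat$ is locally discrete. Indeed, if $\sigma\colon f\To g\colon b'\to b$ is not an identity, then $Jb'$ is nonempty, so there is some $\nu\in Tb'$. The distinct triples $(f,J\sigma,\id)$ and $(g,\id,(T\sigma)_\nu)$ then represent the same arrow $(b,\id,Tf(\nu))\to(b',Jg,\nu)$.

This locates the gap in \cite[\S4.2, item (5)]{TW}. There, a functor $Jb\to SC$ is composed with a projection $(f,\alpha,\phi)\mapsto f$ to obtain a diagram in $\Bcat$, and this projection is not defined on equivalence classes.
\end{remark}

\section{Cones and the pseudomonad}\label{sec:monad}

In this section and the next we assume the hypotheses of Theorem A. Each $Jb\cong\Bcat(1,b)$ is then discrete. We suppress $J$ and treat the objects of $\Bcat$ as sets $X,Y,\dots$, with all functions between them as arrows. Among them is $1=\{\bullet\}$. An oplax colimit of discrete shape is a coproduct, so by (H2) we may choose a disjoint union $\sum_{x\in X}Y_x$ in $\Bcat$ for each family $(Y_x)_{x\in X}$ in $\Bcat$. We write its elements as pairs $(x,y)$ and its injections as $c_x$.

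\subsection{Cones}
Functors $h\colon Y\to C$ and $k\colon X\to TY$ give a family $\iota_hk\colon X\to SC$. A \emph{uniform transformation} $r\colon\iota_hk\To\iota_{h'}k'$ is a triple $(f,\alpha,\sigma)$ with $f\colon Y'\to Y$, $\alpha\colon hf\To h'$ and $\sigma\colon k\To Tf\,k'$. We regard it as the transformation with components $(f,\alpha,\sigma_x)$. It extends to
\[r^*\coloneqq(f,\alpha,\sigma^*)\colon\iota_hk^*\To\iota_{h'}k'^*,\]
which is natural on $TX$ because $\sigma^*$ is. Applying the relative monad laws to the third entry gives, for $l\colon X'\to TX$ and $g\colon X'\to X$,
\begin{equation}\label{eq:star}
(r'\circ r)^*=r'^*\circ r^*,\qquad r^*\eta=r,\qquad(r^*l)^*=r^*l^*,\qquad(rg)^*=r^*Tg .
\end{equation}

\begin{definition}
A \emph{cone} on a family $H\colon X\to SC$ is a pair $(h,k)$ as above with a transformation $\rho\colon\iota_hk\To H$. Writing $Hx=(Y_x,h_x,\nu_x)$, the \emph{universal cone} $\epsilon\colon\iota_aQ\To H$ is given by
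\[a\colon\textstyle\sum_xY_x\to C,\quad a(x,y)=h_x(y),\qquad Qx=Tc_x(\nu_x),\qquad\epsilon_x=\hat c_x .\]
\end{definition}

Since $\epsilon_x\circ(f,\alpha,\sigma_x)=(fc_x,\alpha c_x,\sigma_x)$, the universal property of the sum shows that \emph{every cone factors as $\rho=\epsilon\circ\bar\rho$ for a unique uniform $\bar\rho$}. We put
\[\rho^\sharp\coloneqq\bar\rho^{\,*}\colon\iota_hk^*\To\iota_aQ^* .\]
By uniqueness and \eqref{eq:star}, for every uniform $r$ with codomain $\iota_hk$,
\begin{equation}\label{eq:sharp}
\epsilon^\sharp=\id,\qquad\epsilon\circ\rho^\sharp\eta=\rho,\qquad(\rho\circ r)^\sharp=\rho^\sharp\circ r^* .
\end{equation}
If each $\rho_x$ is a reindexing along $f_x$, then $\rho^\sharp_\nu$ is a reindexing along $(x,y)\mapsto f_x(y)$. For a functor $F\colon C\to D$, the functor $SF$ alters only middle entries, so it preserves universal cones and $(SF\,\rho)^\sharp=SF\,\rho^\sharp$.

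\subsection{Unit and multiplication}
The unit $e\colon C\to SC$ is $d\mapsto(1,d,\eta\bullet)$, and is 2-natural in $C$. Each $h\colon X\to C$ gives a cone $\pi_h\colon\iota_h\eta\To eh$, whose component at $x$ is the reindexing $\hat x$ along $x\colon1\to X$.

The multiplication $\mu\colon S^2C\to SC$ is defined by
\begin{equation}\label{eq:mu}
\mu(X,H,\nu)=\iota_aQ^*(\nu),\qquad\mu(f,\Theta,\phi)=(\Theta\circ\epsilon f)^\sharp_{\nu'}\circ\iota_aQ^*\phi ,
\end{equation}
where $(f,\Theta,\phi)\colon(X,H,\nu)\to(X',H',\nu')$ and $\epsilon\colon\iota_aQ\To H$ is the universal cone. Thus $\mu\iota_H=\iota_aQ^*$, and a cone $\rho$ on $H$ extends to $\rho^\sharp\colon\iota_hk^*\To\mu\iota_H$. Note that
\begin{equation}\label{eq:reindex}
\mu\bigl(f,(\hat w_x)_x,\id\bigr)\ \text{ is a reindexing along }\ (x,y)\mapsto(fx,w_xy).
\end{equation}

\begin{lemma}
For every cone $\rho\colon\iota_hk\To H$ and every $(f,\Theta,\phi)$ as above,
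\begin{equation}\label{eq:musharp}
\mu(f,\Theta,\phi)\circ\rho^\sharp_\nu=(\Theta\circ\rho f)^\sharp_{\nu'}\circ\iota_hk^*\phi .
\end{equation}
Moreover, $\mu$ is a functor, 2-natural in $C$.
\begin{proof}
Naturality of $\bar\rho^{\,*}$ and \eqref{eq:star} give $\iota_aQ^*\phi\circ\bar\rho^{\,*}_\nu=(\bar\rho f)^*_{\nu'}\circ\iota_hk^*\phi$. By \eqref{eq:sharp}, $(\Theta\circ\epsilon f)^\sharp\circ(\bar\rho f)^*=(\Theta\circ\rho f)^\sharp$. This proves \eqref{eq:musharp}. Identities are preserved since $\epsilon^\sharp=\id$. Preservation of composites is \eqref{eq:musharp} for the second arrow and the cone $\Theta\circ\epsilon f$ of the first. Finally, $\mu$ commutes with $SF$ because $\epsilon$ and $\sharp$ do, and for $\gamma\colon F\To G$ both $\mu\,S^2\gamma$ and $S\gamma\,\mu$ have components $(\id,\gamma a,\id)$.
\end{proof}
\end{lemma}

\subsection{Coherence}
We define the components of
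\[\fp\colon\mu\,eS\To\id,\qquad\fq\colon\id\To\mu\,Se,\qquad\fa\colon\mu\,\mu S\To\mu\,S\mu\]
as follows.
\begin{enumerate}
\item For $m\in SC$, let $\fp_m=\epsilon_\bullet$, where $\epsilon$ is the universal cone on $m\colon1\to SC$.
\item For $h\colon X\to C$, let $\fq\iota_h=\pi_h^\sharp$.
\item For $K\colon X\to S^2C$, let $\epsilon\colon\iota_HQ\To K$ be the universal cone, and let $\iota_aP\To H$ be the universal cone on $H$. Then $\mu\epsilon\colon\iota_aP^*Q\To\mu K$ is a cone, and we let $\fa\iota_K=(\mu\epsilon)^\sharp$.
\end{enumerate}
These components are reindexings along the bijections
\[y\mapsto(\bullet,y),\qquad(x,\bullet)\mapsto x,\qquad(x,(y,z))\mapsto((x,y),z),\]
so they are invertible.

\begin{lemma}
Let $\rho\colon\iota_hk\To H$ and $\kappa\colon\iota_Hl\To K$ be cones, and let $(f,\alpha,\phi)\colon\iota_h\nu\to\iota_{h'}\nu'$ be an arrow of $SC$. Then
\begin{align}
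\fp_{Hx}\circ\mu\hat x\circ\rho^\sharp_{\eta x}&=\rho_x,\label{eq:P}\\
\fq\circ(f,\alpha,\phi)&=(e\alpha\circ\pi_hf)^\sharp_{\nu'}\circ\iota_h\phi,\label{eq:Q}\\
\fa\iota_K\circ\mu\kappa^\sharp\circ\rho^\sharp l^*&=(\mu\kappa\circ\rho^\sharp l)^\sharp.\label{eq:A}
\end{align}
\begin{proof}
By \eqref{eq:reindex} we have $\fp_{Hx}\circ\mu\hat x=\epsilon_x$, so \eqref{eq:P} follows from \eqref{eq:sharp}.

For \eqref{eq:Q}, let $r=(f,\alpha,\id)\colon\iota_h\eta f\To\iota_{h'}\eta$. The cones $\pi_{h'}\circ r$ and $e\alpha\circ\pi_hf$ both have components $(fx,\alpha_x,\id)$. Now apply \eqref{eq:sharp}, noting that $(f,\alpha,\phi)=r^*_{\nu'}\circ\iota_h\phi$.

For \eqref{eq:A}, factor $\kappa=\epsilon\circ\bar\kappa$ through the universal cone $\epsilon\colon\iota_{H'}Q\To K$. Write $\bar\kappa=(g,\Theta,\sigma)$ and $\rho'=\Theta\circ\rho g$. Two applications of \eqref{eq:musharp} give
\[\mu\bar\kappa\circ\rho^\sharp l=(\rho')^\sharp Q\circ\iota_hk^*\sigma,\qquad\mu\kappa^\sharp\circ\rho^\sharp l^*=(\rho')^\sharp Q^*\circ\iota_hk^*\sigma^* .\]
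The first right-hand side is a uniform transformation $r$, and by \eqref{eq:star} the second is $r^*$. So \eqref{eq:A} reads $(\mu\epsilon)^\sharp\circ r^*=(\mu\epsilon\circ r)^\sharp$, which is \eqref{eq:sharp}.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:monad}
The data $(S,e,\mu,\fp,\fq,\fa)$ form a pseudomonad on $\CAT$.
\begin{proof}
We first check naturality. For an arrow $s$ of $SC$ we have $\mu(es)=(s\circ\epsilon)^\sharp_{\eta\bullet}$, so $\fp\circ\mu(es)=s\circ\fp$ by \eqref{eq:P}. By \eqref{eq:musharp}, the right-hand side of \eqref{eq:Q} is $\mu\,Se(f,\alpha,\phi)\circ\fq$, so $\fq$ is natural. Let $w=(f,\Theta,\phi)$ be an arrow of $S^3C$ out of $(X,K,\nu)$, and let $\epsilon\colon\iota_HQ\To K$ be universal. Then
\[\fa\circ\mu\mu w=(\mu\Theta\circ\mu\epsilon f)^\sharp_{\nu'}\circ\mu\iota_HQ^*\phi=\mu(f,\mu\Theta,\phi)\circ\fa .\]
The first equality is \eqref{eq:A} with $\kappa=\Theta\circ\epsilon f$ and $\rho$ universal, and the second is \eqref{eq:musharp}. So $\fa$ is natural. All three are modifications, since $SF$ sends a reindexing to a reindexing along the same map.

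It remains to check the pentagon and triangle axioms of a pseudomonad \cite{lack}. By \eqref{eq:reindex}, every arrow occurring in them is a reindexing along a rebracketing of tuples, so it suffices to compare index maps. Both sides of the pentagon are reindexings along $(x,(y,(z,t)))\mapsto(((x,y),z),t)$. The triangle asks that $\mu S\fp\circ\fa SeS\circ\mu\fq S$ be the identity, and its index map is $(x,y)\mapsto(x,(\bullet,y))\mapsto((x,\bullet),y)\mapsto(x,y)$.
\end{proof}
\end{theorem}

\section{Comparison of algebras}\label{sec:algebras}

The following is \cite[Definition 5.1]{TW}, whose associator is our $\fa^{-1}$.

\begin{definition}
An \emph{$S$-structure} on $A$ is a functor $\Phi\colon SA\to A$ with natural transformations $\fii\colon\Phi e\To\id$ and $\fm\colon\Phi\mu\To\Phi\,S\Phi$. It is a \emph{colax algebra} if
\begin{gather}
\Phi S\fii\circ\fm Se\circ\Phi\fq=\id,\tag{S1}\\
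\fii\Phi\circ\fm e=\Phi\fp,\tag{S2}\\
\fm S^2\Phi\circ\fm\mu=\Phi S\fm\circ\fm S\mu\circ\Phi\fa.\tag{S3}
\end{gather}
A \emph{colax morphism} is a functor $U\colon A\to A'$ with $\fu\colon U\Phi\To\Phi'SU$ such that
\begin{gather}
\fii'U\circ\fu e=U\fii,\tag{N1}\\
\fm'S^2U\circ\fu\mu=\Phi'S\fu\circ\fu S\Phi\circ U\fm.\tag{N2}
\end{gather}
For a \emph{lax morphism}, $\fu$ is reversed and (N1), (N2) read
\[U\fii\circ\fu e=\fii'U,\qquad U\fm\circ\fu\mu=\fu S\Phi\circ\Phi'S\fu\circ\fm'S^2U.\]
Pseudo and strict morphisms have $\fu$ invertible and the identity respectively. A \emph{transformation} of colax morphisms is a $\theta\colon U\To U'$ with $\Phi'S\theta\circ\fu=\fu'\circ\theta\Phi$, and dually for lax ones. This gives four 2-categories $\Alg_\star(S)$.
\end{definition}

\subsection{Matching the axioms}
The \emph{restriction} of an $S$-structure is defined by
\[h^A=\Phi\iota_h,\qquad\Gamma_h=\fii h\circ\Phi\pi_h,\qquad\Delta_{h,k}=\fm\iota_{\iota_hk}\circ\Phi(\id_{\iota_hk})^\sharp ,\]
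with $\gamma^A_\nu=\Phi(\id,\gamma,\id)$ for $\gamma\colon h\To h'$. For a cone $\rho\colon\iota_hk\To H$, equation \eqref{eq:musharp} gives $\rho^\sharp_\nu=\mu(\id,\rho,\id)\circ\id^\sharp_\nu$. Naturality of $\fm$ therefore yields the key formula
\begin{equation}\label{eq:key}
\fm\iota_H\circ\Phi\rho^\sharp=(\Phi\rho)^\flat.\tag{$*$}
\end{equation}
The restriction is a $T$-structure. Indeed, $\Gamma$ is natural in $h$ because $\fii$ and $\pi$ are. For $\rho=(\id,\gamma,\sigma)$ uniform we have $\rho^\sharp=\id^\sharp\circ\rho^*$, and then \eqref{eq:key} is the naturality of $\Delta$ in $(h,k)$.

\begin{proposition}\label{prop:axioms}
For $i=1,2,3$, an $S$-structure satisfies \textup{(S$i$)} if and only if its restriction satisfies \textup{(T$i$)}.
\begin{proof}
(1) By \eqref{eq:key} and \eqref{eq:flat}, the left-hand side of (S1) at $\iota_h$ is $(\fii h)^A\circ(\Phi\pi_h)^\flat=\Gamma_h^\flat$.

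(2) Let $\rho$ be a cone on $H\colon X\to SA$, and let $x\in X$. Take (S2) at $Hx$ and precompose it with $\Phi(\mu\hat x\circ\rho^\sharp_{\eta x})$. By \eqref{eq:P} the right-hand side becomes $\Phi\rho_x$. By naturality of $\fm$ and \eqref{eq:key}, the left-hand side becomes
\[\fii\circ\Phi\hat x\circ\fm\circ\Phi\rho^\sharp_{\eta x}=\bigl(\Gamma_{\Phi H}\circ(\Phi\rho)^\flat\eta\bigr)_x .\]
The resulting equation is (T2$'$) for $\alpha=\Phi\rho$. Taking $\rho$ to be an identity shows that (S2) implies (T2). For the converse take $X=1$ and $\rho$ universal, so that we have precomposed with an identity.

(3) Let $\rho\colon\iota_hk\To H$ and $\kappa\colon\iota_Hl\To K$ be cones, where $K\colon X\to S^2A$. Put $\alpha=\Phi\rho$ and $\delta=\Phi\,S\Phi\,\kappa$. Take (S3) at $\iota_K$ and precompose it with $\Phi(\mu\kappa^\sharp\circ\rho^\sharp l^*)$. By naturality of $\fm$ and two uses of \eqref{eq:key}, the left-hand side becomes
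\[\fm\iota_{S\Phi K}\circ\Phi(S\Phi\,\kappa)^\sharp\circ\fm\iota_Hl^*\circ\Phi\rho^\sharp l^*=\delta^\flat\circ\alpha^\flat l^* .\]
By \eqref{eq:A}, \eqref{eq:key} and naturality of $\fm$, the right-hand side becomes
\[(\fm K\circ\Phi\mu\kappa\circ\Phi\rho^\sharp l)^\flat=(\delta\circ\fm\iota_Hl\circ\Phi\rho^\sharp l)^\flat=(\delta\circ\alpha^\flat l)^\flat .\]
The resulting equation is (T3$'$). Taking $\rho,\kappa$ to be identities shows that (S3) implies (T3). For the converse take them universal, so that again we have precomposed with an identity.
\end{proof}
\end{proposition}

\subsection{The bijection on algebras}

\begin{proposition}\label{prop:objects}
Restriction is a bijection from colax $S$-algebra structures on $A$ to colax $T$-algebra structures on $A$. Its inverse is given by $\Phi(X,h,\nu)=h^A(\nu)$ and
\begin{equation}\label{eq:inverse}
\Phi(f,\alpha,\phi)=(\alpha\circ\Gamma_hf)^\flat_{\nu'}\circ h^A\phi,\qquad\fii_d=(\Gamma_d)_\bullet,\qquad\fm\iota_H=(\Phi\epsilon)^\flat .
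\end{equation}
\begin{proof}
A colax $S$-algebra is recovered from its restriction by \eqref{eq:inverse}. The formula for $\fii$ is the definition of $\Gamma$ at $X=1$, and that for $\fm$ is \eqref{eq:key}. For $s=(f,\alpha,\phi)$, equations (S1), \eqref{eq:Q} and \eqref{eq:key} give
\[\Phi s=\Phi S\fii\circ\fm\circ\Phi(\fq\circ s)=(\fii h'\circ\Phi e\alpha\circ\Phi\pi_hf)^\flat_{\nu'}\circ h^A\phi,\]
and $\fii h'\circ\Phi e\alpha\circ\Phi\pi_hf=\alpha\circ\Gamma_hf$ by naturality of $\fii$.

Conversely, start from a colax $T$-algebra and take \eqref{eq:inverse} as a definition. By Proposition \ref{prop:axioms}, it suffices to show that this is an $S$-structure whose restriction is the given algebra.

For $\theta\colon h^Ak\To g$, (T3$'$) and (T2$'$) give $(\gamma\circ\Gamma_gf)^\flat\circ\theta^\flat Tf=(\gamma\circ\theta f)^\flat$. With naturality of $\theta^\flat$, this yields the analogue of \eqref{eq:musharp}:
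\begin{equation}\label{eq:phiflat}
\Phi(f,\gamma,\phi)\circ\theta^\flat_\nu=(\gamma\circ\theta f)^\flat_{\nu'}\circ h^Ak^*\phi .
\end{equation}
Applied to the second of two composable arrows, with $\theta$ the 2-cell $\alpha\circ\Gamma_hf$ of the first, it shows that $\Phi$ preserves composites. By (T1), $\Phi(\id,\alpha,\phi)=\alpha^A_{\nu'}\circ h^A\phi$. So $\Phi$ is a functor and restricts to $(-)^A$. The transformation $\fii$ is natural because $\Gamma$ is. It restricts to $\Gamma$, since $\fii_{hx}\circ\Phi\hat x=(\Gamma_h)_x$ by (T2$'$).

Next we prove \eqref{eq:key}. Let $\rho=\epsilon\circ\bar\rho$ with $\bar\rho=(f,\alpha,\sigma)$, and put $\lambda=\alpha\circ\Gamma_hf$. Then $\Phi\bar\rho=\lambda^\flat Q\circ h^A\sigma$ and $\Phi\rho^\sharp=\lambda^\flat Q^*\circ h^A\sigma^*$. By (T3$'$) and \eqref{eq:flat},
\[\fm\iota_H\circ\Phi\rho^\sharp=(\Phi\epsilon)^\flat\circ\lambda^\flat Q^*\circ h^A\sigma^*=(\Phi\epsilon\circ\Phi\bar\rho)^\flat=(\Phi\rho)^\flat .\]
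Now \eqref{eq:mu}, \eqref{eq:key} and \eqref{eq:phiflat} give
\[\fm\circ\Phi\mu(f,\Theta,\phi)=(\Phi\Theta\circ\Phi\epsilon f)^\flat_{\nu'}\circ a^AQ^*\phi=\Phi(f,\Phi\Theta,\phi)\circ\fm ,\]
so $\fm$ is natural. Finally, \eqref{eq:key} for $\rho=\id$ says that $\fm$ restricts to $\Delta$.
\end{proof}
\end{proposition}

\subsection{Morphisms and transformations}

\begin{theorem}\label{thm:algebras}
For each $\star$, restriction is an isomorphism $\Alg_\star(S)\cong\Alg^J_\star(T)$ over $\CAT$.
\begin{proof}
Proposition \ref{prop:objects} deals with objects. Fix two algebras and a functor $U\colon A\to A'$, and consider first colax morphisms. The formula $\upsilon_h=\fu\iota_h$ identifies families $\upsilon$ natural in $h$ with families $\fu$ natural with respect to the arrows $(\id,\alpha,\phi)$.

Suppose that $\upsilon$ satisfies (M1) and (M2). By (M1), we may apply (M2$'$) to $\alpha=\Gamma_hf$, $\alpha'=\Gamma'_{Uh}f$ and $\gamma=\id$. By \eqref{eq:inverse}, its conclusion is naturality of $\fu$ with respect to $\hat f$. So $\fu$ is natural, by \eqref{eq:factor}.

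It therefore suffices to match the axioms when $\fu$ is natural. Precomposing (N1) at $hx$ with $U\Phi\hat x$ gives (M1) at $x$, and for $X=1$ the arrow $\hat x$ is an identity. So (N1) is equivalent to (M1). Let $\rho\colon\iota_hk\To H$ be a cone. By naturality of $\fu$ and \eqref{eq:key}, precomposing (N2) at $\iota_H$ with $U\Phi\rho^\sharp$ gives
\[(\Phi'SU\rho)^\flat\circ\upsilon_hk^*=(\fu H)^{A'}\circ\upsilon_{\Phi H}\circ U(\Phi\rho)^\flat .\]
This is the conclusion of (M2$'$) for $\alpha=\Phi\rho$, $\alpha'=\Phi'SU\rho$ and $\gamma=\fu H$, whose premise is naturality of $\fu$. For $\rho$ an identity it is (M2), and for $\rho$ universal it is (N2). So these are equivalent.

For lax morphisms, (M2$'$) with $\alpha=\Gamma_hf$ and (M1) again give naturality with respect to $\hat f$. Precomposing (N1) with $\Phi'\hat x$ gives (M1). Precomposing (N2) with $\Phi'SU\rho^\sharp$ gives
\[U(\Phi\rho)^\flat\circ\upsilon_hk^*=\upsilon_{\Phi H}\circ(U\Phi\rho\circ\upsilon_hk)^\flat,\]
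which is (M2$'$) for $\alpha=\Phi\rho$, and we conclude as before.

Since $\fu$ and $\upsilon$ have the same components, the correspondence respects identities, composition, invertibility and strictness. For the same reason, the two conditions defining a transformation coincide.
\end{proof}
\end{theorem}

\section{Ultracategories and prime categories}\label{sec:applications}

The root $\Set\hookrightarrow\CAT$ satisfies the hypotheses of Theorem A. The ultrafilter monad $\beta$ is a relative 2-monad over it, whose colax algebras are by definition the weak ultracategories. We thus recover the pseudomonadicity statement of \cite[Corollary 6.1]{TW}.

\begin{corollary}
Weak ultracategories, with any of the four kinds of morphism, form a 2-category isomorphic to that of colax algebras for the pseudomonad $\tilde\beta$.
\end{corollary}

\subsection{An obstruction over posets}
Now let $J$ be the inclusion $\Pos\hookrightarrow\CAT$, where monotone maps are ordered pointwise. Conditions (H1) and (H3) are clear. Condition (H2) holds because the oplax colimit in $\CAT$ of a poset-indexed diagram of posets is its Grothendieck construction, which is a poset.

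Let $T$ be a $J$-relative 2-monad with values in posets such that $T1=1$, and let $C$ be a poset. By Definition \ref{def:S}, an arrow $(Z,h,\nu)\to(X,g,\nu')$ of $SC$ is a connected component of the poset of monotone maps
\begin{equation}\label{eq:hom}
f\colon X\to Z\quad\text{with}\quad hf\leq g\quad\text{and}\quad\nu\leq Tf(\nu').
\end{equation}

\begin{lemma}\label{lem:obstruction}
Suppose that $S$ carries a pseudomonad structure. Then there are a nonempty poset $E$ and an element $\xi\in TE$ with the following property. Let $C$ be a poset, and let $m=(Z,h,\nu)$ and $m'=(X,g,\nu')$ be objects of $SC$. Assume that there are:
\begin{enumerate}
\item a monotone map $p\colon X\to E$ with $\xi\leq Tp(\nu')$;
\item a subposet $F\subseteq Z$ such that $\nu\leq\eta z$ for all $z\in F$, and such that $F_x=\{z\in F: hz\leq gx\}$ is nonempty and connected for all $x\in X$.
\end{enumerate}
Then there is a map $f$ as in \eqref{eq:hom}.
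\begin{proof}
Let $\mu$ be the multiplication, and let $(E,!,\xi)\in S1$ be the value of the unit at the terminal category. By pseudonaturality with respect to functors $1\to D$, the unit at any category $D$ is isomorphic to
\[e\colon D\to SD,\qquad d\mapsto(E,\const_d,\xi).\]
Hence $\mu\,eS\cong\id\cong\mu\,Se$. If $E$ were empty, $e$ would be constant, and all objects of $SC$ would be isomorphic. This fails when $C$ is a discrete two-element poset, so $E$ is nonempty.

Since $T1=1$, we have $T(\const_z)(\xi)=\eta z$. So for $z\in F_x$ the map $\const_z\colon E\to Z$ represents an arrow $\alpha_x\colon m\to e(gx)$. It does not depend on $z$, as $F_x$ is connected. It is natural in $x$, as $F_x\subseteq F_y$ for $x\leq y$. Thus $p$ and $\alpha$ define an arrow
\[e(m)=(E,\const_m,\xi)\longrightarrow(X,eg,\nu')=Se(m')\]
of $S^2C$. Applying $\mu$ gives an arrow $m\to m'$.
\end{proof}
\end{lemma}

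\begin{theorem}\label{thm:constant}
If $T$ is the relative 2-monad over $\Pos\hookrightarrow\CAT$ that is constant at $1$, then $\tilde T$ carries no pseudomonad structure.
\begin{proof}
Let $X=C=\{0<t>1\}$ and $g=\id$. Let $Z=F$ be the fence
\[z_0<w_0>z<w_1>z_1,\]
with $h(z_0)=0$, $h(z_1)=1$ and $h=t$ elsewhere. Then $F_0=\{z_0\}$, $F_1=\{z_1\}$ and $F_t=Z$ are connected. Given a pseudomonad structure, Lemma \ref{lem:obstruction} with $p$ constant provides a monotone $f\colon C\to Z$ with $hf\leq\id$. Necessarily $f(0)=z_0$ and $f(1)=z_1$. But these have no common upper bound, so there is no possible value for $f(t)$.
\end{proof}
\end{theorem}

\subsection{Prime categories}
The prime upper filter monad sends a poset $P$ to the poset $BP$ of prime filters, ordered by inclusion, of the lattice $\mathrm{Up}(P)$ of its upsets. Here $\eta z=\{W:z\in W\}$ and $Bf(\nu)=\{W:f^{-1}W\in\nu\}$, and $B1=1$. Prime categories are the colax algebras for $B$ as a relative 2-monad \cite[\S6.1]{TW}.

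\begin{theorem}\label{thm:prime}
The 2-functor $\tilde B$ carries no pseudomonad structure.
\begin{proof}
Suppose that it does, and take $E$ and $\xi$ from Lemma \ref{lem:obstruction}. Let $V$ consist of an antichain $\mathbb N$ and a top element $t$, and let $C$ be $V$ with a bottom element $\bot$ adjoined.

Put $X=V\times E$, with projections $g\colon X\to C$ and $p\colon X\to E$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. The map
\[W\mapsto W^\circ=\bigl\{y\in E:\{n:(n,y)\in W\}\in\mathcal U\bigr\}\]
is a homomorphism of bounded lattices $\mathrm{Up}(X)\to\mathrm{Up}(E)$, left inverse to $p^{-1}$. So $\nu'=\{W:W^\circ\in\xi\}$ is a prime filter with $Bp(\nu')=\xi$.

Let $F$ be the infinite fence $z_0<w_0>z_1<w_1>\cdots$. Form $Z$ by placing below the whole of $F$ an antichain $D$ with $|D|>|X|$. Put $h(z_n)=n$, $h(w_n)=t$ and $h=\bot$ on $D$. Choose an ultrafilter on $D$ containing the complement of every subset of size at most $|X|$, and let $\nu$ consist of the upsets of $Z$ whose intersection with $D$ lies in it. Every member of $\nu$ meets $D$ and so contains $F$. Hence $\nu\leq\eta z$ for all $z\in F$. The posets $F_{(n,y)}=\{z_n\}$ and $F_{(t,y)}=F$ are connected.

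The lemma now provides $f\colon X\to Z$ as in \eqref{eq:hom}. The upset $Z\setminus(D\cap fX)$ lies in $\nu$, so its preimage $f^{-1}F$ lies in $\nu'$. Therefore $(f^{-1}F)^\circ$ contains some $y$, and $f(n,y)\in F$ for infinitely many $n$. For these $n$, the inequality $hf(n,y)\leq n$ forces $f(n,y)=z_n$. Thus $f(t,y)$ lies above infinitely many of the $z_n$, whereas no element of $Z$ lies above more than two.
\end{proof}
\end{theorem}

\begin{remark}
Theorem B shows that (H1)--(H3) do not suffice. We do not claim that the conclusion of Theorem A fails for every $T$ whose root has nontrivial 2-cells. We also leave open whether prime categories are the colax algebras for some pseudomonad whose underlying 2-functor is not $\tilde B$.
\end{remark}

\begin{thebibliography}{MW13}

\bibitem[ACU15]{ACU} T.~Altenkirch, J.~Chapman and T.~Uustalu, \emph{Monads need not be endofunctors}, Log. Methods Comput. Sci. 11(1), 2015.

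\bibitem[ASS25]{ASS} N.~Arkor, P.~Saville and A.~Slattery, \emph{Bicategories of algebras for relative pseudomonads}, arXiv:2501.12510, 2025.

\bibitem[Ham25]{hamad} A.~Hamad, \emph{Ultracategories as colax algebras for a pseudo-monad on CAT}, arXiv:2502.20597, 2025.

\bibitem[KS74]{KS} G.~M.~Kelly and R.~Street, \emph{Review of the elements of 2-categories}, in Category Seminar, Lecture Notes in Math. 420, Springer, 1974, 75--103.

\bibitem[Lac00]{lack} S.~Lack, \emph{A coherent approach to pseudomonads}, Adv. Math. 152, 2000, 179--202.

\bibitem[Lur18]{lurie} J.~Lurie, \emph{Ultracategories}, preprint, 2018.

\bibitem[Mak87]{makkai} M.~Makkai, \emph{Stone duality for first order logic}, Adv. Math. 65, 1987, 97--170.

\bibitem[Man76]{manes} E.~G.~Manes, \emph{Algebraic Theories}, Springer, 1976.

\bibitem[MW13]{MW} F.~Marmolejo and R.~J.~Wood, \emph{No-iteration pseudomonads}, Theory Appl. Categ. 28, 2013, 371--402.

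\bibitem[Ros24]{rosolini} G.~Rosolini, \emph{Ultracompletions}, talk at CT2024, Santiago de Compostela, 2024.

\bibitem[Sto66]{stong} R.~E.~Stong, \emph{Finite topological spaces}, Trans. Amer. Math. Soc. 123, 1966, 325--340.

\bibitem[TW25]{TW} U.~Tarantino and J.~Wrigley, \emph{Ultracategories via Kan extensions of relative monads}, arXiv:2506.09788, version of June 2025.

\end{thebibliography}

\end{document}
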